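# Dissection algorithm for the dynamical properties of two dimensional systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** I give a deterministic algorithm for zero temperature spectral functions of two dimensional spin systems whose ground state is supplied as a tensor network. At resolution $\eta$, on a lattice of width $O(1/\eta)$, it lowers the guaranteed cost from $\exp\tilde O(\eta^{-2})$ to $\exp\tilde O(\eta^{-1})$. Any smaller power of $1/\eta$ would give a subexponential simulation of two dimensional quantum circuits.

---

Hallberg [1] showed how to obtain spectra from White's density matrix renormalization group [2] by targeting the first Lanczos vectors of a continued fraction. Correction vectors [3], time evolution [4] and Chebyshev vectors [5] followed. Spectra are now also calculated on cylinders [6] and with projected entangled pair states (PEPS) [7].

These methods truncate the Hilbert space, and their accuracy is usually judged afterwards, in Ref. [1] by a sum rule. Guarantees are expensive in two dimensions. A resolution $\eta$ corresponds to times $t\sim1/\eta$. On a strip of width $W$, matrix product bounds [8] give a cost $\exp\tilde O(Wt)$, where $\tilde O$ omits logarithmic factors. Light cone methods [9] give $\exp O(t^2)$ at fixed error $\epsilon$. The best published bound I know is $\exp O(t^2+t\ln\epsilon^{-1})$ [10]. On a square of side $t$, none of these improves on the scaling of exact diagonalization.

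Here I show that at zero temperature the product $Wt$ can be replaced by the sum $W+t$. No gap, integrability or translation invariance is needed. I then treat two cases in which the cost is independent of the lattice size, and prove that the power of $t$ is conditionally optimal.

Several ingredients are known. Polynomials resolve the edge of a spectrum with a degree proportional to the square root of the bandwidth [11]. Arad, Kitaev, Landau and Vazirani [12] used the fact that every monomial of a low degree polynomial crosses some cut only a few times, and related ideas give entanglement bounds in higher dimensions [13]. Nested dissection is classical [14]. The new step is that a Chebyshev polynomial can be pruned *in all regions and at all length scales simultaneously*, with a small error in operator norm. Every surviving monomial then has cheap cuts all the way down to single sites.

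I first fix the notation. The lattice has $N=LW$ sites of dimension $d$, with $2\le W\le L$, and

$$H=\sum_p h_p,\qquad h_p=h_p^\dagger,\qquad \|h_p\|\le1,$$

where $h_p$ acts on the four corners of the plaquette $p$. Any finite range interaction takes this form after blocking and rescaling. Cylinders and tori are included by folding. A PEPS of bond dimension $\chi$ has one tensor per site, with a physical index and with an index of $\chi$ values summed over on each bond. The quantity calculated in Ref. [1] is

$$G_A(z)=\langle\psi_0|A^\dagger(z-H)^{-1}A|\psi_0\rangle, \tag{1}$$

where $\psi_0$ is a ground state of energy $E_0$. The spectral function with Lorentzian broadening $\eta$ is $-\pi^{-1}\mathrm{Im}\,G_A(E_0+\omega+i\eta)$.

**Theorem 1.** *Let $E\in[-N,E_0]$, real $\omega$, $\eta>0$ and $0<\epsilon<1$ be given, and put*

$$z=E+\omega+i\eta,\qquad \tau=1+\frac{|\omega+i\eta|^{1/2}}{\eta},\qquad \Lambda=\ln\frac{Nd\tau}{\epsilon}.$$

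*There is an operator $\tilde G$ with $\|\tilde G-(z-H)^{-1}\|\le\epsilon$ whose matrix element between any two PEPS of bond dimension $\chi$ can be calculated deterministically in*

$$\exp O\!\left[\Lambda W\ln\chi+\Lambda^4(W+\tau)\right] \tag{2}$$

*arithmetic operations. The memory is polynomial in $N,d,\chi,\tau$ and $\ln(1/\epsilon)$.*

The algorithm and its proof consist of four steps.

**i)** The resolvent is expanded in Chebyshev polynomials $T_j$, which generate the same Krylov space as the Lanczos recursion. The operator $X=1-(H-E)/N$ has its spectrum in $[-1,1]$. Write $1-(\omega+i\eta)/N=\cosh\theta$, with $\theta=\alpha+i\beta$ and $\alpha>0$. The generating function

$$\frac{1-u^2}{1-2ux+u^2}=1+2\sum_{j\ge1}T_j(x)u^j \tag{3}$$

gives

$$(z-H)^{-1}=\sum_{j\ge0}g_jT_j(X),\qquad g_j=-\frac{(2-\delta_{j0})e^{-j\theta}}{N\sinh\theta}.$$

We have $\eta/N=\sinh\alpha\,|\sin\beta|$ and $|\omega+i\eta|/N=\cosh\alpha-\cos\beta\ge\frac12\sin^2\beta$. Hence $\sinh\alpha\ge1/(\tau\sqrt{2N})$, and so $\alpha\ge1/(2\tau\sqrt N)$. Since $|\sinh\theta|\ge\alpha$, for every integer $n\ge0$,

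$$\sum_{j>n}|g_j|\le8\tau^2e^{-n/(2\tau\sqrt N)}. \tag{4}$$

I choose

$$\delta=\frac{\epsilon}{16\tau^2},\qquad n=\left\lceil2\tau\sqrt N\ln\frac1\delta\right\rceil .$$

The terms with $j>n$ then contribute at most $\epsilon/2$.

**ii)** The remaining polynomials are pruned. Attach a variable $y_p$ to each term, so that $H(y)=\sum_py_ph_p$, and let $X(y)=1-(H(y)-E)/N$. Write $[y^m]$ for the coefficient of $\prod_py_p^{m_p}$. Anchor each plaquette at its lower left corner. The *weight* $m(B)$ of a set of sites $B$ is the sum of $m_p$ over the plaquettes anchored in $B$.

Let $J=\lceil\log_2L\rceil+1$. For each $s=1,2,4,\dots,2^{J-1}$, tile the plane with squares of side $s$. A *cell* $B$ is a nonempty intersection of one of these squares with the lattice, and $s_B$ is the side of that square. Each site lies in $J$ cells, so there are at most $JN$ cells. Put

$$\rho=\left\lceil J\left(\frac{3n}{\sqrt N}+\ln\frac{2J^2N}{\delta}\right)\right\rceil=O(\tau\Lambda^2).$$

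Call $m$ *good* if

$$m(B)\le\rho\,s_B\quad\text{for every cell }B. \tag{5}$$

The allowed weight thus grows only as the side of a cell. The pruned polynomial is

$$\tilde T_j=\sum_{m\ \mathrm{good}}[y^m]\,T_j(X(y)).$$

I claim that

$$\|\tilde T_j-T_j(X)\|\le\delta\qquad(j\le n). \tag{6}$$

The proof uses the following bound, valid for any matrix $Y$, Hermitian or not:

$$\|T_j(X+Y)\|\le T_j(1+\|Y\|)\le e^{j\sqrt{2\|Y\|}}. \tag{7}$$

To obtain it, let $\mathcal R=(1-2uX+u^2)^{-1}$, as a formal series in $u$. At $X+Y$ the left side of Eq. (3) equals

$$(1-u^2)\mathcal R\sum_{k\ge0}(2uY\mathcal R)^k.$$

The coefficients of $\mathcal R$ are Chebyshev polynomials of the second kind in $X$. Those of $(1-u^2)\mathcal R$ are $1$ and $2T_j(X)$. All are bounded in norm by their values at $X=1$. The series is therefore majorized, coefficient by coefficient, by the scalar series with $X$ replaced by $1$ and $Y$ by $\|Y\|$. This is the first inequality. The second follows from $T_j(\cosh x)=\cosh jx$ and $\cosh x\ge1+x^2/2$.

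Now let $S$ be a nonempty family of cells. Let $Z_S$ be the sum of $[y^m]T_j(X(y))$ over those $m$ that violate Eq. (5) in every cell of $S$. For integers $k$ and $r$,

$$\mathbf 1[k>r]=\oint_{|w|=e^{1/J}}\frac{dw}{2\pi i}\,\frac{w^{-r-1}}{w-1}\,w^k .$$

The measure multiplying $w^k$ has total variation at most $Je^{-r/J}$. Using one variable $w_B$ for each $B\in S$ expresses $Z_S$ as an integral of $T_j(X(y))$, where $y_p$ is the product of the $w_B$ over the cells of $S$ containing the anchor of $p$.

On these contours $|y_p|\le e$, and $y_p\ne1$ for at most $\sum_{B\in S}s_B^2$ plaquettes. Thus $\|X(y)-X\|\le4\sum_{B\in S}s_B^2/N$. Equation (7) and $(\sum s_B^2)^{1/2}\le\sum s_B$ give

$$\|Z_S\|\le\prod_{B\in S}J\exp\left[-s_B\left(\frac\rho J-\frac{3n}{\sqrt N}\right)\right]\le\left(\frac{\delta}{2JN}\right)^{|S|}.$$

By inclusion and exclusion, $\tilde T_j-T_j(X)=\sum_{S\neq\emptyset}(-1)^{|S|}Z_S$. Its norm is at most

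$$\left(1+\frac{\delta}{2JN}\right)^{JN}-1\le\delta,$$

which proves Eq. (6).

I define $\tilde G=\sum_{j\le n}g_j\tilde T_j$. Pruning does not change $T_0$, and Eq. (4) gives $\sum_{j\ge1}|g_j|\le8\tau^2$. The total error is therefore at most $\epsilon/2+8\tau^2\delta=\epsilon$. No further approximation is made.

**iii)** The matrix elements are written as classical partition functions. Let $P(y)=\prod_p(1+y_ph_p)$, in any fixed order. The part of lowest degree of $(P(y)-1)^k$ is $H(y)^k$. For $m$ of total weight $|m|=k$, it follows that

$$[y^m]H(y)^k=\sum_{r=0}^k(-1)^{k-r}\binom kr[y^m]P(y)^r .$$

Each $T_j(X(y))$ is an explicit polynomial in $H(y)$. For two PEPS $\phi,\phi'$, it therefore suffices to calculate the $O(n^2)$ numbers

$$\mathcal Z_{kr}=\sum_{m\ \mathrm{good},\ |m|=k}\langle\phi|\,[y^m]P(y)^r\,|\phi'\rangle,\qquad 0\le r\le k\le n. \tag{8}$$

Expand each $h_p$ in the $d^8$ tensor products of matrix units. A *label* of a plaquette specifies the subset of the $r$ factors $P$ in which $h_p$ is selected, together with one tensor product for each selection. The size of this subset is $m_p$. A label of a bond is a pair of PEPS indices, one for $\phi$ and one for $\phi'$.

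With all labels fixed, the operator is a tensor product over sites. I assign the numerical coefficients from $h_p$ to its anchor. Equation (8) becomes the sum of $\prod_if_i$ over good labelings of weight $k$. The number $f_i$ depends only on the plaquettes and bonds touching site $i$, and is calculated in polynomial time.

**iv)** This sum is evaluated recursively, with cuts that depend on the labeling. A call receives a rectangle $R$, the labels of all bonds and plaquettes that join it to its exterior, and a list of subsets of $R$ with prescribed weights. Initially $R$ is the lattice and the only entry is $m(R)=k$.

Suppose $R$ has $a\ge2$ columns and $b\le a$ rows; otherwise exchange the two directions. Note that $b\le W$. The *candidates* are the $\lceil b/4\rceil$ consecutive columns of $R$ beginning with number $\lceil a/4\rceil$. Cutting just after any candidate leaves at most $3a/4$ columns on either side. The call sums over the following choices, with all weights in $\{0,\dots,n\}$.

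1. Choose the weight of each candidate and add it to the list. Cut after the first candidate of weight at most $32\rho$. Discard the choice if there is none.
2. For each cell contained in $R$ and divided by the cut, choose a weight satisfying Eq. (5) and add it to the list.
3. Choose labels for the cut bonds and for the plaquettes contained in $R$ and divided by the cut. These plaquettes are anchored in the selected column, so only choices of total weight at most $32\rho$ are needed.
4. Divide the weight of every list entry between its intersections with the two parts, an empty intersection receiving zero.

For each choice, the results of the two smaller calls are multiplied. At a single site $i$, all adjacent labels are fixed. The call returns $f_i$ if the list is satisfied and Eq. (5) holds for the cells consisting of that site alone. Otherwise it returns zero.

This recursion gives exactly Eq. (8). Every prescribed weight is checked at the leaves, so a labeling determines all the choices and is counted at most once. Every cell with more than one site is tested when it is first divided, so only good labelings of weight $k$ are counted.

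Conversely, no good labeling is discarded. The candidates lie in a $b\times b$ square, which meets at most four cells of side $s$, where $s$ is the power of two with $b\le s<2b$. By Eq. (5) their total weight is less than $8\rho b$. There are at least $b/4$ candidates, so one has weight less than $32\rho$.

The depth of the recursion is at most $\log_{4/3}N=O(J)$. A cut divides at most $b$ of the cells of each size contained in $R$, so lists have $O(WJ^2)$ entries. The number of choices in one call is at most

$$\chi^{2W}\,(1+Wnd^8)^{32\rho}\,(n+1)^{O(WJ^2)}.$$

Raising twice this number to the depth, and using $J,\ln n=O(\Lambda)$, gives Eq. (2). Only one branch of the recursion is stored at a time, which gives the memory bound. ∎

For rational input, the $\mathcal Z_{kr}$ and the matrix elements of $\tilde T_j$ are rational numbers of polynomial length. The cancellations in step iii) can therefore be carried out exactly.

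To apply the theorem to Eq. (1), take $E=E_0$. If $\psi_0$ is a PEPS and $A=S^z_q$, then $A\psi_0$ is a sum of $N$ PEPS of the same bond dimension. One obtains $G_A$ at any momentum with error at most $\epsilon\|A\psi_0\|^2$. At bounded frequency, with $d,\chi,1/\epsilon$ polynomial in $N$, the cost is $\exp\tilde O(W+1/\eta)$.

A normalized approximate ground state at distance $\delta'$ from $\psi_0$ adds at most $2\delta'\|A\|^2/\eta$ to the error. A recent preprint [15] states that unique, uniformly gapped ground states of nearest neighbor Hamiltonians on an $L\times L$ square have PEPS approximations with $\chi$ polynomial in $L$ and $\delta'\le1/L$. That is an existence statement, and none of the proofs here uses it.

In two cases the size of the lattice drops out.

**Corollary.** *Let $A$ act on one site, with $\|A\|\le1$, $|\omega|=O(1)$ and $\eta\le1$. Let $\Omega$ be the square centered on $A$ of side $C\eta^{-1}\ln(2/\eta\epsilon)$, for a suitable constant $C$. Suppose that either*

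*(a) $\psi_0$ is a given product state, or*

*(b) $\psi_0$ minimizes every $h_p$ and is a PEPS whose contracted environment around $\Omega$ is given.*

*Then $G_A(E_0+\omega+i\eta)$ can be calculated within $\epsilon$ in $\exp[\eta^{-1}\mathrm{polylog}(d\chi/\eta\epsilon)]$ operations, independently of $N$.*

*Proof.* Let $H_\Omega$ contain the terms inside $\Omega$. In case (a), also include the terms crossing its boundary, averaged over the exterior product state. This increases the interaction bound by only a constant factor. The reduced state $\sigma$ of $\psi_0$ on $\Omega$ is supported in the ground space of $H_\Omega$, by the variational principle in case (a) and term by term in case (b). In particular, the ground energy of $H_\Omega$ is $\mathrm{tr}\,\sigma H_\Omega$.

The Lieb–Robinson bound [9] states that two such Hamiltonians agreeing within distance $r$ of $A$ give operators $A(t)$ differing by $O(e^{vt-cr})$, with constants $v,c>0$. Insert this in

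$$G_A=-i\int_0^\infty e^{i\omega t-\eta t}\langle A^\dagger(t)A\rangle\,dt$$

for $t\le\eta^{-1}\ln(8/\eta\epsilon)$, and use the trivial bound afterwards. For large enough $C$, replacing $H$ by $H_\Omega$ costs at most $\epsilon/2$.

The environment expresses $\sigma$ as a combination of $|\phi\rangle\langle\phi'|$, where $\phi,\phi'$ are PEPS on $\Omega$ with fixed boundary indices. There are $\chi^{O(|\partial\Omega|)}$ terms. Theorem 1, with accuracy $\epsilon/2$, evaluates $\mathrm{tr}\,\sigma A^\dagger\tilde GA$ term by term. Its error bound is in operator norm, so it is not amplified by this sum. ∎

I now show that the linear dependence on $\tau$ in Eq. (2) is unlikely to be improved. Consider a circuit of $\ell$ layers of disjoint nearest neighbor gates on $\ell\times\ell$ qubits, with input $|0\cdots0\rangle$. Let $p_1$ be the probability that a specified qubit $o$ ends in the state 1. The best general algorithms I know for estimating $p_1$ take time $\exp\Theta(\ell^2)$.

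**Theorem 2.** *Suppose that, for some $\gamma<1$, the cost (2) could be achieved for $G_A$ with $W+\tau$ replaced by $W+\tau^\gamma$, even just for bounded $\omega$, fixed $\epsilon$, one-site $A$ and frustration free $H$. Then $p_1$ could be estimated within $1/10$, for every such circuit, in time $\exp O(\ell^{\gamma'})$ with $\gamma'<2$.*

The proof makes one local excitation run the whole circuit in a time close to $\ell^2$, although there are of order $\ell^3$ gates. Clock Hamiltonians, including those with one clock per qubit, are standard [16], and Jordan [17] showed that low energy need not imply slow computation. Here the clocks form an elastic membrane, which a weak force pulls through the circuit and back.

Fix $0<\kappa<1$. All constants below may depend on $\kappa$, and $\ell\to\infty$. Put

$$\lambda=\lceil\ell^\kappa\rceil,\quad w=\lambda^3,\quad a=\lambda^9\ell,\quad \mu=\frac1{\sqrt2\,\ell a},\quad t_*=\frac\pi\mu=O(\ell^{2+9\kappa}).$$

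Choose $K\in[\lambda^{-4},2\lambda^{-4}]$ so that $\pi Kt_*/\ell^2$ is an integer. Each site carries its qubit and an integer height $x_j\in[-3a,3a]$. A height configuration is *legal* if neighboring heights differ by at most $w$. With $\Delta$ the graph Laplacian of the grid, define

$$Q=K\Delta+\mu,\qquad U(x)=\tfrac12x^TQx .$$

Fix an integer $M>9+4/\kappa$. Choose real numbers $c_{-M},\dots,c_M$ such that $\sum_mc_mf(m)=f'(0)$ for all polynomials of degree at most $M$. With $e_j$ the unit vector of site $j$, let

$$(F_j\Psi)(x)=I_j(x)\sum_mc_m\,e^{U(x+me_j)-U(x)}\,\Psi(x+me_j). \tag{9}$$

Here $I_j$ is the indicator that $|x_j|\le3a-M$ and that $|x_i-x_j|\le w-M$ for all neighbors $i$. The operator $F_j$ involves only $j$ and its neighbors. Its norm is $O(1)$, because $(Qx)_j=O(1/\lambda)$ where $I_j=1$. Both $F_j$ and $F_j^\dagger$ preserve the legal subspace. Since $\sum c_m=0$, $F_j$ annihilates $e^{-U}$ restricted to legal configurations.

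Assign each gate to one of its two sites, its *owner*. A gate of layer $s$ has *fired* if its owner's height is at least $a/2+3ws$. Let $V(x)$ be the product of the fired gates in circuit order.

Suppose a move of at most $M$ between legal configurations fires a gate $g$. A later gate sharing a qubit with $g$ has its owner within two lattice steps of the owner of $g$. Successive thresholds are $3w$ apart, so that later gate has not fired. The move therefore changes $V$ to $gV$. Define $\hat F_j$ by inserting $g$ or $g^\dagger$ in the matrix elements of $F_j$ that cross a threshold upwards or downwards. It is local and bounded, and equals $VF_jV^\dagger$ on the legal subspace.

Finally, add a two-state switch at $o$, with projector $\nu$ onto "on". Let $\Pi$ project qubit $o$ onto 1, put $f(x)=\max(0,x/a-1)$, and set

$$H=\sum_j\hat F_j^\dagger\hat F_j+\nu\left[3-\frac{x_o}a+\pi\mu f(x_o)\Pi\right]. \tag{10}$$

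Every term is nonnegative and annihilates

$$\psi_0\propto\sum_{x\ \mathrm{legal}}e^{-U(x)}|x\rangle\otimes V(x)|0\cdots0\rangle\otimes|\mathrm{off}\rangle .$$

Thus $H$ is frustration free and $E_0=0$. Blocking $2\times2$ sites and rescaling by a constant puts it in the form of Theorem 1, with $d$ polynomial in $\ell$. The operator $A$ flips the switch.

If $x$ is legal and $x_o>a$, all heights exceed $a-2\ell w$, so all gates have fired. After conjugation by $V$, the output of the complete circuit is therefore a conserved bit $b$, equal to 1 with probability $p_1$. With the switch on, the heights evolve under

$$H_b=\sum_jF_j^\dagger F_j+3-\frac{x_o}a+b\pi\mu f(x_o).$$

For $b=0$ and continuous heights, with $F_j$ replaced by $\partial_j+(Qx)_j$, substitution verifies the exact solution

$$\Psi_t=c(t)e^{\zeta(t)\cdot x-U(x)},\qquad \zeta(t)=\frac{1-e^{-2iQt}}{2aQ}\,e_o,\qquad \frac{i\dot c}{c}=3-\sum_j\zeta_j^2. \tag{11}$$

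I normalize it in the continuum. It remains to show that $\Psi_t$ stays legal, nearly solves the discrete problem, and returns to its initial form at $t_*$.

The eigenvectors of $Q$ are products of cosines, indexed by $k\in\{0,\dots,\ell-1\}^2$. Their entries are at most $2/\ell$ in modulus and change by $O(|k|/\ell^2)$ between neighbors. The eigenvalues satisfy

$$q_k=\mu+\frac{K\pi^2|k|^2}{\ell^2}+O\!\left(\frac{K|k|^4}{\ell^4}\right),\qquad q_k\ge\mu+\frac{4K|k|^2}{\ell^2}. \tag{12}$$

Summing over modes gives $\zeta_j=O(1/\ell)$.

The density $|\Psi_t|^2$ is Gaussian, with mean $Q^{-1}\mathrm{Re}\,\zeta$ and covariance $Q^{-1}/2$. The uniform mode contributes

$$\bar x(t)=a(1-\cos2\mu t)$$

to every mean height. The other modes contribute $O(\ell^2/aK^2)=O(\ell/\lambda)$ to a mean height and $O(1/\lambda)$ to a mean neighbor difference, since $\sum|k|^{-4}$ and $\sum|k|^{-3}$ converge. Each height has variance $O(\lambda^9)$. Each neighbor difference has variance at most $1/(2K)$, because $Q\ge K(e_i-e_j)(e_i-e_j)^T$.

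These estimates carry over to integer heights. Since $\|Q\|=O(\lambda^{-4})$, Poisson summation shows that the lattice sum of this Gaussian equals its integral times $1+O(\ell^2e^{-c\lambda^4})$, uniformly in its center, for some $c>0$. Completing the square gives the same comparison for moment generating functions, and hence Gaussian tail bounds. Except for weight $O(\ell^2e^{-c\lambda^2})$, all heights are therefore at most $5a/2$ in modulus and all neighbor differences at most $w/2$. I call these configurations *inner*.

The same tail bound at $t=0$ shows that dropping $V(x)$ changes $\psi_0$ by less than any inverse power of $\ell$. The resulting amplitude is a product of site and bond factors. It is an explicit PEPS with $\chi\le6a+1$ before blocking, and serves as the input state.

On inner configurations, Eq. (9) gives exactly

$$F_j^\dagger F_j\Psi_t=\Big(\sum_mc_me^{m\zeta_j}\Big)\Big(\sum_mc_me^{m[2(Qx)_j-\zeta_j]-m^2Q_{jj}}\Big)\Psi_t .$$

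Here $\zeta_j$, $(Qx)_j$ and $Q_{jj}^{1/2}$ are all $O(1/\lambda)$. By Taylor's theorem the prefactor is $\zeta_j[2(Qx)_j-\zeta_j]+O(\lambda^{-M})$, and its leading term is the continuum value. On the other legal configurations the prefactor is $O(1)$. By Duhamel's formula, the legal part of $\Psi_t$ follows the evolution under $H_0$ up to time $t_*$ with norm error

$$O\!\left(t_*\ell^2\lambda^{-M}+t_*\ell^3e^{-c\lambda^2/2}\right)=o(1).$$

For $b=1$, replacing $f(x_o)$ by $f(\bar x(t))$ adds an error of at most

$$\frac{\pi\mu t_*}{a}\max_t\|(x_o-\bar x(t))\Psi_t\|=O\!\left(\frac{\ell+\lambda^{9/2}}a\right)=o(1).$$

The two values of $b$ thus differ only by the phase $\pi\mu\int_0^{t_*}f(\bar x)\,dt=\pi$.

At $t_*$ the uniform component of $\zeta$ vanishes. The choice of $K$ also makes the low internal modes nearly recur, as in the Talbot effect. Indeed, Eq. (12) gives

$$|1-e^{-2iq_kt_*}|^2\le2|1-e^{-2iq_kt_*}|=O(Kt_*|k|^4/\ell^4).$$

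Consequently, at $t=t_*$,

$$\zeta^\dagger Q^{-1}\zeta=O\Big(\frac{t_*}{a^2K^2}\sum_{k\ne0}|k|^{-2}\Big)=O\!\left(\frac{\ln\ell}\lambda\right)=o(1).$$

The Gaussian tail bounds now imply $\|(e^{\zeta\cdot x}-1)\Psi_0\|=o(1)$. Hence $\Psi_{t_*}=e^{i\varphi}\Psi_0+o(1)$, where $\varphi$ is calculated from Eq. (11) and does not depend on the circuit. Averaging over $b$ gives

$$\langle\psi_0|A^\dagger e^{-iHt_*}A|\psi_0\rangle=e^{i\varphi}(1-2p_1)+o(1). \tag{13}$$

With $\eta=1/t_*$, the left side of Eq. (13) equals

$$-\frac e\pi\int e^{-i\omega t_*}\,\mathrm{Im}\,G_A(\omega+i\eta)\,d\omega .$$

Equation (10) gives $\|HA\psi_0\|\le7$. By Markov's inequality and the Lorentzian tail, frequencies $|\omega|>\omega_0$ contribute $O(1/\omega_0)$. The integrand has derivative $O(t_*^2)$, so polynomially many frequencies suffice for the remaining integral. An error $\epsilon$ in each value contributes $O(\omega_0\epsilon)$. A large constant $\omega_0$ and a small constant $\epsilon$ therefore determine $p_1$ within $1/10$.

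The supposed algorithm does this in time $\exp\tilde O(\ell+\ell^{(2+9\kappa)\gamma})$. Choosing $\kappa$ with $(2+9\kappa)\gamma<2$ proves Theorem 2. ∎

In summary, the zero temperature Green's function of any finite range planar spin system can be calculated from its PEPS ground state, with guaranteed error and polynomial memory, at cost $\exp\tilde O(W+1/\eta)$ at bounded frequency. The power of $1/\eta$ cannot be lowered unless general planar circuits have subexponential classical simulations. The hard instances have a site dimension polynomial in $1/\eta$, which changes Eq. (2) only by logarithms; whether a fixed site dimension allows a smaller power remains open. The ground state is an input throughout. The bounds are asymptotic, and no numerical performance is claimed.
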